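# There is no universal FS-domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** It was shown in 2026 that some FS-domains, among them the formal balls over the unit square, are not retracts of bifinite domains. We prove that the bifinite domains can be replaced by any countable family of countably based FS-domains, and the square by any infinite compact metric space, after an arbitrarily small change of metric. Hence there is no universal countably based FS-domain. We also construct $2^{2^{\aleph_0}}$ cartesian closed categories between the countably based RB-domains and the countably based FS-domains. For prescribed metrics, we find a counterexample to FS = RB inside the interval domain, and we extend the square and disc theorems to every complete space containing a bi-Lipschitz copy of a planar set of positive measure.

## 1. Introduction

All domains are pointed, and all maps between domains are Scott-continuous. We write $\omega\mathbf{FS}$ and $\omega\mathbf{RB}$ for the countably based FS- and RB-domains, and $\mathcal V$ for the subprobabilistic powerdomain. For a complete metric space $Z$, let $\mathbf B(Z)$ be $Z\times[0,\infty)$ with a bottom adjoined, ordered by
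$$(x,r)\le(y,s)\iff d(x,y)\le r-s .$$

### Known results

Jung [Ju] introduced FS-domains, and Lawson [La] proved that $\mathbf B(Z)$ is one when $Z$ is compact. Whether every FS-domain is an RB-domain remained open until 2026.

- Chen, Kou and Lyu [CKL1] proved that $\mathbf B(\mathbb R^2,\ell^2)$ is not RB.
- Chen [C1] proved that the domain of a finite-dimensional proper cone is RB exactly when the cone is simplicial. In [C2], Chen characterized RB-domains by their function spaces.
- Abbadini [Ab] proved independently that $\mathbf B([0,1]^2,\ell^\infty)$ is not RB.
- Chen, Kou and Lyu [CKL2] found a cartesian closed subcategory of $\omega\mathbf{FS}$ that is closed under $\mathcal V$ and incomparable with the RB-domains.
- Xi, Shen and Zhao [XSZ] proved that $\mathcal V$ preserves FS-domains.

The countably based RB-domains are the retracts of a single universal bifinite domain [Gu]. The counterexamples above therefore say that this particular domain is not universal for $\omega\mathbf{FS}$. They do not exclude that some other domain, or some other countable stock of building blocks, generates $\omega\mathbf{FS}$.

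### New results

**Theorem A.** *Let $\mathcal K\subseteq\omega\mathbf{FS}$ be countable, let $(Z,d_0)$ be an infinite compact metric space, and let $\xi>0$. There is a metric $d$ on $Z$, with the same topology and with $|d-d_0|\le\xi$, such that the identity of the FS-domain $\mathbf B(Z,d)$ is not a directed supremum of maps factoring through members of $\mathcal K$.*

*In particular, $\mathbf B(Z,d)$ is not a retract of a member of $\mathcal K$. No object of $\omega\mathbf{FS}$ has all objects of $\omega\mathbf{FS}$ as retracts.*

When $\mathcal K$ consists of the finite pointed posets, the conclusion is that $\mathbf B(Z,d)$ is not RB.

**Theorem B.** *There are $2^{2^{\aleph_0}}$ pairwise incomparable full subcategories of $\omega\mathbf{FS}$ that contain $\omega\mathbf{RB}$ and are closed under finite products, function spaces, retracts and bilimits of expanding sequences. They are also closed under $\mathcal V$.*

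This number is the largest possible, since there are only $2^{\aleph_0}$ countably based domains up to isomorphism. The assertions about $\mathcal V$ use a construction from the preprint [XSZ]. Nothing else here depends on that preprint.

The last two theorems concern prescribed metrics.

**Theorem C.** *For real $q>1$, give $X_q=\{0\}\cup\{\pm q^{-k}:k\ge0\}\subset\mathbb R$ its usual metric. The FS-domain $\mathbf B(X_q)$ is an RB-domain if and only if $q$ is an integer.*

For example, the closed intervals with midpoint $0$ or $\pm(2/3)^k$, together with $\mathbb R$, already separate FS from RB.

**Theorem D.** *If a complete metric space $Z$ contains a bi-Lipschitz copy of a measurable subset of $\mathbb R^2$ of positive measure, then $\mathbf B(Z)$ is not an RB-domain.*

Theorem D contains the main theorems of [Ab] and [CKL1].

### Method and credit

We count the points needed to separate a map whose $M$-th iterate is close to the identity. We then build convergent sequences for which this count grows arbitrarily fast in $M$, even after factoring through another domain.

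The radius excess and the finite-grid argument come from [Ab]. Approximation by factorization is as in [CKL2]. The proof of Theorem D adapts the rank-one argument of [CKL1, C1]. Theorem A is an analogue of the Johnson–Szankowski theorem that no separable Banach space is complementably universal [JS], but its proof is elementary.

## 2. Preliminaries

### Separation numbers

A finite set $S\subseteq D$ *separates* a map $\delta:D\to D$ if for every $x$ there is $s\in S$ with $\delta(x)\le s\le x$. An FS-domain is a pointed dcpo whose identity is a directed supremum of separated maps. It is an RB-domain if these maps can be chosen with finite image.

We use the following standard facts [Ju; AJ, §4.2].

- If $\delta$ is separated, then $\delta(x)\ll x$ for all $x$.
- The class $\omega\mathbf{FS}$ is closed under finite products, function spaces, retracts and bilimits of expanding sequences. In particular, $[D\to D]$ is a countably based domain for $D\in\omega\mathbf{FS}$.

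The notation $f\ll\mathrm{id}_D$ refers to this function space.

**Lemma 1.** *If $S$ separates $\delta$ and $\delta(s)\le h(s)$ for all $s\in S$, then $\delta^2\le h$. Consequently $\delta^2\ll\mathrm{id}$.*

*Proof.* If $\delta(x)\le s\le x$, then $\delta^2(x)\le\delta(s)\le h(s)\le h(x)$. Since $\delta(s)\ll s$ and $S$ is finite, every directed family with supremum at least $\mathrm{id}$ contains such an $h$. ∎

For $D\in\omega\mathbf{FS}$, $f\ll\mathrm{id}_D$ and an integer $M\ge1$, define
$$N_D(f,M)=\min\{|S|: S\text{ separates some }\delta\text{ with }f\le\delta^M\}.$$
This number is finite, because if a directed family $(\delta_i)$ has supremum $\mathrm{id}$, then so does $(\delta_i^M)$.

For a class $\mathcal K\subseteq\omega\mathbf{FS}$, let $\mathcal A(\mathcal K)$ consist of those $D\in\omega\mathbf{FS}$ with the following property: for every $f\ll\mathrm{id}_D$ there are $U\in\mathcal K$ and maps $e:D\to U$, $p:U\to D$ with
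$$f\le pe\le\mathrm{id}_D .$$
This holds whenever $\mathrm{id}_D$ is a directed supremum of maps factoring through members of $\mathcal K$.

**Lemma 2.**

1. *If $D\in\mathcal A(\mathcal K)$ and $f\ll\mathrm{id}_D$, then $U,e,p$ can be chosen so that $f\le pge$ for some $g\ll\mathrm{id}_U$.*
2. *$\mathcal A(\mathcal K)$ is closed under retracts and bilimits of expanding sequences.*
3. *If $\mathcal K$ is closed under binary products, function spaces or $\mathcal V$, then $\mathcal A(\mathcal K)$ is closed under the same operation.*

*Proof.* (1) Interpolate $f\ll f'\ll\mathrm{id}_D$ and choose $U,e,p$ for $f'$. Then $f\ll pe=\sup_{g\ll\mathrm{id}_U}pge$.

(2) Suppose that $f\le pge$, $pe\le\mathrm{id}_D$ and $g\le p'e'\le\mathrm{id}_U$. Then $f\le pp'e'e\le\mathrm{id}_D$. So (1) gives $\mathcal A(\mathcal A(\mathcal K))=\mathcal A(\mathcal K)$. A retract of $U$ lies in $\mathcal A(\{U\})$, and a bilimit of $(U_n)$ lies in $\mathcal A(\{U_n\}_n)$.

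(3) Write $[f\to g]$ for the map $\phi\mapsto g\phi f$. The identity of $[D\to E]$ is the directed supremum of the maps $[f\to g]$ with $f\ll\mathrm{id}_D$ and $g\ll\mathrm{id}_E$. So each $\Phi\ll\mathrm{id}_{[D\to E]}$ lies below one of them. Choose factorizations $f\le pe\le\mathrm{id}$ through $U$ and $g\le p'e'\le\mathrm{id}$ through $U'$. Then $\Phi\le[pe\to p'e']\le\mathrm{id}$, and the middle map factors through $[U\to U']$.

The same argument works for products, using $f\times g$, and for $\mathcal V$, using the pushforward $f_*$. Here $\mathcal VD\in\omega\mathbf{FS}$ by [XSZ] and [Jo]. ∎

### Formal balls

In $\mathbf B(Z)$, the supremum of a directed set of balls is the limit of its centres and radii, and $(x,r)\ll(y,s)$ if and only if $d(x,y)<r-s$. If $Z$ is compact, then $\mathbf B(Z)$ is countably based [EH].

For $\tau,R>0$, define $\delta_{\tau,R}(x,r)=(x,r+\tau)$ if $r<R$, and let $\delta_{\tau,R}$ be $\bot$ elsewhere. These maps are Scott-continuous and form a directed family with supremum $\mathrm{id}$. Let $\operatorname{cov}(Z,\tau)$ be the least number of closed $\tau$-balls that cover $Z$.

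**Lemma 3.** *Let $Z$ be compact. Then $\delta_{\tau,R}\ll\mathrm{id}$. For every $f\ll\mathrm{id}$ there is a constant $C$ such that, for all $M$,*
$$N_{\mathbf B(Z)}(f,M)\le CM\operatorname{cov}\bigl(Z,1/(CM)\bigr).$$

*Proof.* Fix a smallest $\tau/4$-net in $Z$. Given $(x,r)$ with $r<R$, choose a net point $y$ within $\tau/4$ of $x$, and a multiple $s$ of $\tau/4$ in $[r+\tau/4,r+\tau/2]$. Then
$$(x,r+\tau)\le(y,s)\le(x,r).$$
So $\delta_{\tau,R}$ is separated by at most $1+(4R/\tau+5)\operatorname{cov}(Z,\tau/4)$ points.

We also have $\delta_{\tau,R}\le(\delta_{\tau/M,R+\tau})^M$. With $M=2$, Lemma 1 gives the first claim. The second follows because every $f\ll\mathrm{id}$ lies below some $\delta_{\tau,R}$. ∎

Let $X$ be a subset of a metric space $Y$. An *$\varepsilon$-approximation of $X$ in $Y$* is a monotone function
$$h=(\gamma,\rho):X\times[0,3]\to Y\times[0,\infty)$$
such that $d(\gamma(x,r),x)\le\rho(x,r)-r\le\varepsilon$. Its *excess* is $\operatorname{exc}(x,r)=\rho(x,r)-r\in[0,\varepsilon]$. Monotonicity means that
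$$v\le u\ \Longrightarrow\ \rho(v)-\rho(u)\ge d(\gamma(u),\gamma(v)).\tag{1}$$

**Lemma 4** (cf. [Ab, §4]). *If $\mathbf B(Z)$ is RB, then every compact $X\subseteq Z$ has a finite-valued $\varepsilon$-approximation in $Z$, for every $\varepsilon>0$.*

*Proof.* As in Lemma 3, there is a finite set $S$ of balls such that each $(x,r)\in X\times[0,3]$ lies above some $(y,s)\in S$ with $s\le r+\varepsilon/2$. Since $(y,s+\varepsilon/2)\ll(y,s)$, some finite-image map $h\le\mathrm{id}$ satisfies $h(y,s)\ge(y,s+\varepsilon/2)$ on $S$. Restrict $h$ to $X\times[0,3]$. ∎

We use the Vitali covering lemma in the following form. For subsets of $\mathbb R$ or $\mathbb R^2$, $|\cdot|$ denotes Lebesgue measure.

**Lemma 5.** *Let $K\subseteq\mathbb R$ be compact and nonempty, let $W>0$, and let $\sigma_t>0$ for $t\in K$. There are $t_1<\dots<t_m$ in $K$ such that, writing $\sigma_l=\sigma_{t_l}$:*

1. *$\sum_l\sigma_l\ge|K|/(12W)$.*
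2. *If $|r-t_l|\le W\sigma_l$ and $|r'-t_{l+1}|\le W\sigma_{l+1}$, then $T=r'-r$ is at least $W(\sigma_l+\sigma_{l+1})$, and every point of $[r,r']$ is within $2T$ of $t_l$.*

*Proof.* Cover $K$ by finitely many intervals $(t-2W\sigma_t,t+2W\sigma_t)$. Select a disjoint subfamily whose triples cover $K$. This gives the first claim. Disjointness gives $t_{l+1}-t_l\ge2W(\sigma_l+\sigma_{l+1})$, and hence the bound on $T$. A point of $[r,r']$ is within $W\sigma_l+T\le2T$ of $t_l$. ∎

## 3. A rigid convergent sequence

Put $\theta=1-10^{-5}$. Call a sequence $(s_j)_{j\ge0}$ *slow* if
$$s_0=1,\qquad \theta s_j\le s_{j+1}\le s_j,\qquad s_j\to0 .$$
Then $s_j<2s_{j+9}$ for all $j$. In particular $s_9>1/2$.

Fix a slow sequence. We work in $c_0$ with the supremum norm. Its unit vectors are $b_0,b_1,\dots$, and $y(j)$ denotes the $j$-th coordinate of $y$. Write $i\sim j$ if $|i-j|\in\{1,3,9\}$. For $i\ge9$, put
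$$x_i=3s_ib_i+\sum_{j\sim i}s_jb_j,\qquad P_i=[0,\,3s_ib_i]\cup[3s_ib_i,\,x_i],$$
where the brackets denote line segments. Define
$$X=\{0\}\cup\{x_i:i\ge9\},\qquad Y=\bigcup_{i\ge9}P_i .$$
Since $\|x_i\|=3s_i$, the set $X$ is a convergent sequence with its limit. The larger space $Y$ will let us treat connected spaces in Theorem A.

**Lemma 6.**

(a) *Every $y\in Y$ has at most seven nonzero coordinates, and $y(j)>s_j$ for at most one $j$.*

(b) *If $9\le j<i$, then $\|x_i-x_j\|\le3s_j$. If also $i\sim j$, then $\|x_i-x_j\|\le2s_j$.*

(c) *If $i\ge9$, $y\in Y$ and $y(i)\ne3s_i$, then $y(a)=0$ for some $a\in\{i-1,i-3,i-9\}$.*

*Proof.* Part (a) is immediate.

(b) For $k\notin\{i,j\}$, the two $k$-th coordinates lie in $[0,s_k]$, and they vanish if $k<j-9$. So they differ by at most $s_{j-9}<2s_j$. For $k\in\{i,j\}$ they differ by at most $3s_k$, and by exactly $2s_k$ if $i\sim j$.

(c) Let $y\in P_k$. If $k=i$, then $y$ lies on the first segment and all three coordinates vanish. Suppose that $k\ne i$ and none of them vanishes. Then $m=k-i$ satisfies
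$$m+1,\ m+3,\ m+9\in\{0,\pm1,\pm3,\pm9\}.$$
The first two conditions give $m\in\{-4,-2,0\}$. The third then gives $m=0$, a contradiction. ∎

Given an approximation $(\gamma,\rho)$ of $X$ in $Y$, call a ball $(x_i,r)$ with $r\in[0,3]$ *good* if $\gamma(x_i,r)(i)=3s_i$, and *bad* otherwise. The next proposition is the main step. Its constants do not depend on $n$ or on the slow sequence.

**Proposition 7.** *Let $(\gamma,\rho)$ be a $10^{-3}$-approximation of $X$ in $Y$. For every $n\ge9$, the set of $t\in[1,2]$ for which $(x_n,t)$ is good has measure at least $1/2$.*

*Proof.* By (1), both $\rho(x_n,t)$ and $\rho(x_n,t)+\gamma(x_n,t)(n)$ are nondecreasing in $t$. So the set is Borel.

Suppose the claim fails. Choose a compact $K\subseteq[1,2]$ with $|K|>1/2$ such that $(x_n,t)$ is bad for all $t\in K$. Put $W=14$. We construct a chain along which the excess increases by more than $10^{-3}$.

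*Step 1: a gain near each $t\in K$.* Let $i$ be the least index for which there is a bad ball $(x_i,r)$ with $|r-t|\le Ws_i$, and fix such an $r$. By minimality,
$$(x_j,r')\text{ is good whenever }9\le j<i,\quad r'\in[0,3],\quad |r'-t|\le Ws_j.\tag{2}$$

By Lemma 6(c), there is $a<i$ with $a\sim i$ and $\gamma(x_i,r)(a)=0$. Since $x_i(a)=s_a$, we get $s_a\le10^{-3}$. In particular $a>9$. Put $\sigma_t=s_a$.

Let $r'=r-2s_a$ if $r\ge t$, and $r'=r+2s_a$ otherwise. Both $r$ and $r'$ are within $W\sigma_t<1$ of $t$. By (2), the ball $(x_a,r')$ is good. Comparing $a$-th coordinates gives
$$\|\gamma(x_a,r')-\gamma(x_i,r)\|\ge3s_a .$$
Of the two balls $(x_i,r)$ and $(x_a,r')$, let $u_t$ be the one with smaller radius and $v_t$ the other. Their radii differ by $2s_a$, so $v_t\le u_t$ by Lemma 6(b). By (1),
$$\operatorname{exc}(v_t)-\operatorname{exc}(u_t)\ge3s_a-2s_a=\sigma_t.\tag{3}$$

*Step 2: joining the gains.* Choose $t_1<\dots<t_m$ by Lemma 5, and write $u_l,v_l,\sigma_l$ for the associated data. Then $\sum_l\sigma_l\ge1/336$.

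Fix $l<m$. Let $r$ be the radius of $v_l$, and let $r+T_l$ be the radius of $u_{l+1}$. By Lemma 5,
$$14(\sigma_l+\sigma_{l+1})\le T_l\le3 .$$
Let $j_0$ be least with $6s_{j_0}\le T_l$. Then $j_0>9$, and the fifteen indices $j=j_0,\dots,j_0+14$ all satisfy
$$\theta^{15}T_l<6s_j\le T_l .$$
By Lemma 6(a), one of them also satisfies $\gamma(v_l)(j)=\gamma(u_{l+1})(j)=0$. Fix this $j$, and put $w=(x_j,r+T_l/2)$.

We have $s_j>T_l/7>\max(\sigma_l,\sigma_{l+1})$. Hence $j$ is smaller than the indices $a$ and $i$ chosen in Step 1, both for $t_l$ and for $t_{l+1}$. Since $3s_j\le T_l/2$, Lemma 6(b) gives
$$u_{l+1}\le w\le v_l .$$
The radius of $w$ is within $2T_l<Ws_j$ of $t_l$, so $w$ is good by (2). Thus $\gamma(w)$ is at distance at least $3s_j$ from both $\gamma(v_l)$ and $\gamma(u_{l+1})$. Two applications of (1) give
$$\operatorname{exc}(u_{l+1})-\operatorname{exc}(v_l)\ge6s_j-T_l\ge-(1-\theta^{15})T_l.\tag{4}$$

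*Step 3: summation.* The radii of $u_1,v_1,u_2,\dots,v_m$ increase within $[0,3]$, so $\sum_lT_l\le3$. Adding (3) and (4) over all $l$ gives
$$10^{-3}\ge\operatorname{exc}(v_m)-\operatorname{exc}(u_1)\ge\frac1{336}-45\cdot10^{-5}>2\cdot10^{-3}.$$
This is a contradiction. ∎

## 4. Proof of Theorem A

For a slow sequence $s$, put
$$n_s(M)=\#\{i\ge9:s_i\ge1/M\}.$$

**Proposition 8.** *Let $Z$ be a compact metric space containing $X$ isometrically. Suppose that some $1$-Lipschitz function $F:Z\to Y$ is the identity on $X$. If $\mathbf B(Z)\in\mathcal A(\mathcal K)$, then there are $U\in\mathcal K$ and $g\ll\mathrm{id}_U$ such that*
$$n_s(M)\le N_U(g,M)\qquad\text{for all }M\ge1 .$$

*Proof.* Let $\varepsilon=10^{-3}$. By Lemmas 2 and 3, there are $U\in\mathcal K$, maps $e,p$ and $g\ll\mathrm{id}_U$ with $\delta_{\varepsilon,4}\le pge$ and $pe\le\mathrm{id}$.

Fix $M$, and let $S\subseteq U$ separate a map $\delta$ with $g\le\delta^M$. Put $h_m=p\delta^me$. Then
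$$\delta_{\varepsilon,4}\le h_M\le\dots\le h_1\le h_0\le\mathrm{id}.$$
On $X\times[0,3]$, write $h_m=(c_m,\rho_m)$. Each $(Fc_m,\rho_m)$ is an $\varepsilon$-approximation of $X$ in $Y$.

Fix $i\ge9$ with $s_i\ge1/M$. The $M$ functions $\rho_{m+1}-\rho_m$ are nonnegative and have sum at most $\varepsilon$. So some $m<M$ satisfies
$$\int_1^2(\rho_{m+1}-\rho_m)(x_i,t)\,dt\le\frac{\varepsilon}{M}<\frac1{2M}.$$
By Proposition 7, there is therefore a $t\in[1,2]$ with
$$F(c_m(x_i,t))(i)=3s_i\qquad\text{and}\qquad(\rho_{m+1}-\rho_m)(x_i,t)<1/M .$$

Apply separation at the point $\delta^me(x_i,t)$. It gives $u\in S$ with
$$h_{m+1}(x_i,t)\le p(u)\le h_m(x_i,t).$$
So $p(u)$ is a ball whose centre $z$ is at distance less than $1/M\le s_i$ from $c_m(x_i,t)$. Hence $F(z)(i)>2s_i$. By Lemma 6(a), a given $u$ has this property for at most one $i$. Thus $|S|\ge n_s(M)$. ∎

**Choice of the sequence.** For each $U\in\mathcal K$, choose a countable cofinal subset of $\{g:g\ll\mathrm{id}_U\}$. List the resulting functions $N_U(g,\cdot)$ as $N_1,N_2,\dots$. Since $N_U(g,M)$ is monotone in $g$, every function $N_U(g,\cdot)$ with $U\in\mathcal K$ is bounded above by some $N_m$.

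Start with the sequence $1,\theta,\theta^2,\dots$. For each $M\ge2$, insert $1+\max_{m\le M}N_m(M)$ further terms equal to $1/M$, keeping the sequence nonincreasing. The resulting sequence $s$ is slow, and all inserted terms have index greater than $9$. Hence
$$n_s(M)>N_m(M)\qquad\text{whenever }M\ge\max(m,2).\tag{5}$$

**Choice of the metric.** Choose a convergent sequence $z_i\to z_\infty$ ($i\ge9$) in $Z$, with all these points distinct, such that $C=\{z_i:i\ge9\}\cup\{z_\infty\}$ has $d_0$-diameter at most $\xi$. Let $\tau_i=\frac13d_0(z_i,C\setminus\{z_i\})>0$. The open balls $B(z_i,\tau_i)$ are pairwise disjoint and omit $z_\infty$.

Let $\pi_i:[0,1]\to P_i$ be a path from $0$ to $x_i$. Define $F:Z\to Y$ by
$$F(z)=\pi_i\bigl(1-d_0(z,z_i)/\tau_i\bigr)\quad\text{on }B(z_i,\tau_i),$$
and $F=0$ elsewhere. This function is continuous, because the points of $P_i$ have norm at most $3s_i\to0$. It maps $C$ bijectively onto $X$. Put
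$$d'(z,z')=\min\{d_0(z,z'),\ d_0(z,C)+d_0(z',C)\},$$
$$d(z,z')=d'(z,z')+\tfrac{\xi}{3}\,\|F(z)-F(z')\| .$$

The pseudometric $d'$ vanishes exactly when $z=z'$ or both points lie in $C$. Hence $d$ is a metric. It is $d_0$-continuous, so by compactness it induces the same topology. Since $d_0-\xi\le d'\le d_0$ and $\operatorname{diam}Y\le3$, we have $|d-d_0|\le\xi$.

For the metric $(3/\xi)d$, the function $F$ is $1$-Lipschitz and restricts to an isometry $C\to X$. Rescaling a metric does not change the isomorphism type of its formal-ball domain. So Proposition 8 and (5) give $\mathbf B(Z,d)\notin\mathcal A(\mathcal K)$. This proves Theorem A. ∎

**Corollary 9.** *No countable family generates $\omega\mathbf{FS}$ under finite products, function spaces, $\mathcal V$, retracts and bilimits of expanding sequences.*

*Proof.* The closure $\mathcal K$ of the family under the first three operations is countable. By Lemma 2, $\mathcal A(\mathcal K)$ is closed under all five. We have just shown that $\mathcal A(\mathcal K)\ne\omega\mathbf{FS}$. ∎

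## 5. Proof of Theorem B

We first bound the effect of each construction on separation numbers. Let $D,E\in\omega\mathbf{FS}$. In each case, $\Phi$ is a given map way below the identity of the constructed domain.

**Products.** Choose $f\ll\mathrm{id}_D$ and $g\ll\mathrm{id}_E$ with $\Phi\le f\times g$. Taking products of separating sets gives
$$N_{D\times E}(\Phi,M)\le N_D(f,M)\,N_E(g,M).\tag{6}$$

**Function spaces.** We count the points in Jung's proof of cartesian closure [Ju]. Choose $f\ll\mathrm{id}_D$ and $g\ll\mathrm{id}_E$ with $\Phi\le[f\to g]$. Let $S$ separate $\delta$ and let $S'$ separate $\zeta$, where $f\le\delta^{2M}$ and $g\le\zeta^{2M}$.

For each $y\in E$, fix $t(y)\in S'$ with $\zeta(y)\le t(y)\le y$. Call $\phi,\psi\in[D\to E]$ equivalent if $t\phi=t\psi$ on $S$. For equivalent maps, and $s\in S$ with $\delta(x)\le s\le x$, we have
$$\zeta\phi\delta(x)\le t\phi(s)=t\psi(s)\le\psi(x).$$
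By symmetry also $\zeta\psi\delta\le\phi$. Hence $\zeta^2\phi\delta^2\le\zeta\psi\delta\le\phi$. So $[\delta^2\to\zeta^2]$ is separated by a set with one element per equivalence class. Its $M$-th iterate lies above $\Phi$, and therefore
$$N_{[D\to E]}(\Phi,M)\le N_E(g,2M)^{N_D(f,2M)}.\tag{7}$$

**Valuations.** We use the following properties of the map $Q_{\delta,b}$ constructed in [XSZ, §3].

> Let $\delta:D\to D$ be separated by $N$ points, and let $0<\eta<1$. There are an integer $1\le n\le2^N$ and a Scott-continuous map $Q:\mathcal VD\to\mathcal VD$ such that, with $b=\eta/n^2$:
>
> - $Q$ is separated by at most $(n\eta^{-2}\exp(1/b)+2)^n$ points;
> - every $\mu\in\mathcal VD$ is a sum of $n$ continuous valuations $\mu_i$, of total masses $\beta_i$, for which
> $$Q(\mu)\ge(1-\eta)\sum_{\beta_i>0}\max\{0,1+b\log\beta_i\}\,(\delta^2)_*\mu_i .$$

The first item counts their explicit separating set. The second follows from their formula for $Q$ by dropping the buffer term and using that each cumulative mass is at least the mass of its cell.

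Each coefficient in the sum, including the factor $1-\eta$, lies between $1-\eta-b\log(1/\beta_i)$ and $1$. Since $\beta\log(1/\beta)\le1$, every open set $O$ satisfies
$$(\delta^2)_*\mu(O)-Q(\mu)(O)\le\eta+bn\le2\eta .$$
By induction on $M$,
$$Q^M(\mu)(O)\ge(\delta^{2M})_*\mu(O)-2M\eta.\tag{8}$$

Since $\mathcal VD$ is FS, we have $\Phi\le\Delta^2$ for some map $\Delta$ separated by a finite set $S$. For $\mu\in S$ we have $\Delta(\mu)\ll\mu$. Simple valuations form a basis [Jo], so there are a simple $\nu_\mu\ll\mu$ and $0<t_\mu<1$ with $\Delta(\mu)\le t_\mu\nu_\mu$.

Choose $f\ll\mathrm{id}_D$ with $\nu_\mu\le f_*\mu$ for all $\mu\in S$. Choose $0<\tau<1$ below all the finitely many positive numbers of the form $(1-t_\mu)\nu_\mu(O)$. These choices do not depend on $M$.

Given $M$, take $\delta$ with $f\le\delta^{2M}$, separated by $N_D(f,2M)$ points, and put $\eta=\tau/(2M)$. By (8), $Q^M(\mu)(O)\ge\nu_\mu(O)-\tau$ for $\mu\in S$. The choice of $\tau$ then gives $Q^M(\mu)\ge t_\mu\nu_\mu\ge\Delta(\mu)$. By Lemma 1, $\Phi\le Q^M$. Hence, with $\bar n=2^{N_D(f,2M)}$,
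$$N_{\mathcal VD}(\Phi,M)\le\bigl(4M^2\tau^{-2}\,\bar n\exp(2M\bar n^2/\tau)+2\bigr)^{\bar n}.\tag{9}$$

**The categories.** Let $\exp_l$ be the $l$-fold iterate of $x\mapsto2^x$. Put $M_1=2$ and $M_{k+1}=\exp_k(M_k)$.

Let $\mathcal F$ be a nonprincipal ultrafilter on $\mathbb N=\{1,2,\dots\}$. Let $\mathcal T_{\mathcal F}$ consist of those $D\in\omega\mathbf{FS}$ such that, for every $f\ll\mathrm{id}_D$ and every integer $c\ge1$, there is $l$ with
$$\{k:N_D(f,cM_k)\le\exp_l(M_k)\}\in\mathcal F .$$
This class contains all finite pointed posets. Each of (6), (7) and (9) involves a bounded number of sums, products and exponentiations. So $\mathcal T_{\mathcal F}$ is closed under products, function spaces and $\mathcal V$.

Put $\mathbf C_{\mathcal F}=\mathcal A(\mathcal T_{\mathcal F})$. It contains $\omega\mathbf{RB}$, and by Lemma 2 it has all the closure properties in Theorem B.

**Telling them apart.** For $A\subseteq\mathbb N$, form a slow sequence $s^A$ from $1,\theta,\theta^2,\dots$ by inserting $M_{k+1}$ terms equal to $1/M_k$ for each $k\in A$. Let $X^A$ be the corresponding space from Section 3, and put $D_A=\mathbf B(X^A)$. We claim that
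$$D_A\in\mathbf C_{\mathcal F}\iff A\notin\mathcal F.\tag{10}$$

Suppose that $A\notin\mathcal F$. Fix $f$ and $c$, and let $C$ be given by Lemma 3. For large $k\notin A$, the terms of $s^A$ exceeding $1/(3CcM_k)$ consist of $O(\log M_k)$ powers of $\theta$ and at most $M_2+\dots+M_k\le2M_k$ inserted terms. The points $x_i$ belonging to all other terms lie within $1/(CcM_k)$ of $0$. By Lemma 3,
$$N_{D_A}(f,cM_k)=O(M_k^2)\qquad(k\notin A).$$
This is at most $\exp_1(M_k)$ for all large $k\notin A$. Hence $D_A\in\mathcal T_{\mathcal F}$.

Conversely, suppose that $D_A\in\mathbf C_{\mathcal F}$. Apply Proposition 8 with $Z=X^A$ and $\mathcal K=\mathcal T_{\mathcal F}$. It gives $l$ such that
$$G=\{k:n_{s^A}(M_k)\le\exp_l(M_k)\}\in\mathcal F .$$
For $k\in A$ we have $n_{s^A}(M_k)\ge M_{k+1}=\exp_k(M_k)$. So $A\cap G$ is finite, and $A\notin\mathcal F$. This proves (10).

By (10), distinct ultrafilters give incomparable categories. There are $2^{2^{\aleph_0}}$ nonprincipal ultrafilters on $\mathbb N$. ∎

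By Lemma 3, the formal-square domain of [Ab] belongs to every $\mathbf C_{\mathcal F}$. By (10), $D_{\mathbb N}$ belongs to none.

## 6. Proof of Theorem C

**Integer $q$.** On the line, $(x,r)\le(y,s)$ means that $r+x\ge s+y$ and $r-x\ge s-y$. Let $R_n(u)$ be the least multiple of $2q^{-n}$ strictly greater than $u$. For $r<n$, put
$$h_n(x,r)=\Bigl(\frac{R_n(r+x)-R_n(r-x)}2,\ \frac{R_n(r+x)+R_n(r-x)}2\Bigr),$$
and let $h_n$ be $\bot$ elsewhere.

If $|x|\ge q^{-n}$, then $x\in q^{-n}\mathbb Z$ and the new centre is $x$. Otherwise the new centre is $0$ or $\pm q^{-n}$. So $h_n$ maps $\mathbf B(X_q)$ into itself, with finite image. It is Scott-continuous because $R_n$ is nondecreasing and right-continuous. Since $R_n(u)$ decreases to $u$, the maps $h_n$ increase to the identity. Thus $\mathbf B(X_q)$ is RB.

**Non-integer $q$.** Put $\kappa=1-1/q$ and $\eta=\kappa/(144q)$. Each nonzero $x\in X_q$ is at distance at least $\kappa|x|$ from every other point.

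Let $\Sigma$ be the additive monoid generated by the numbers $2(q^k+1)$, $k\ge0$. The group $\Sigma-\Sigma$ contains $4\mathbb Z[q]$, and hence the numbers $4(q-\lfloor q\rfloor)^n$. So there are positive $\alpha,\beta\in\Sigma$ with $0<\beta-\alpha<\eta$. For large $n$, the numbers $(n-m)\alpha+m\beta$, $0\le m\le n$, run from $n\alpha$ past $(n+1)\alpha$ in steps smaller than $\eta$. Thus there are $k_0$ and $L$ with the following property:

> (∗) For every $T\ge L$, the interval $[T-\eta,T]$ contains a sum of numbers $2(q^k+1)$ with $0\le k\le k_0$.

Put $H=\max(L+8,3q^{k_0})$ and $W=2qH$. Suppose that $\mathbf B(X_q)$ is RB. By Lemma 4, there is a finite-valued $\varepsilon$-approximation $(\gamma,\rho)$ of $X_q$ in itself with $\varepsilon<\kappa/(48qH)$.

Call $(x,r)\in X_q\times[0,3]$ *moved* if $x\ne0$ and $\gamma(x,r)\ne x$. Since $\gamma$ is finite-valued, there are moved balls of every radius in $[0,3]$. For $t\in[1,2]$, choose a moved ball $(x_t,r_t)$ with $|r_t-t|\le W|x_t|$ and with $\sigma_t=|x_t|$ as large as possible. Apply Lemma 5 with $K=[1,2]$, and write $(x_l,r_l)$, $1\le l\le m$, for the selected balls. Then $\sum_l\sigma_l\ge1/(24qH)$.

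Fix $l<m$, and put $T=r_{l+1}-r_l\le3$. Let $z$ be the integer power of $q$ with $Hz\le T<qHz$. Then
$$q^{k_0}z\le1,\qquad z>\max(\sigma_l,\sigma_{l+1}),\qquad 2T<Wz .$$
By Lemma 5 and the maximality of $\sigma_l$, no ball $(y,r)$ with $|y|\ge z$ and $r\in[r_l,r_{l+1}]$ is moved.

Choose $a\in\{\pm z\}$ so that $x_l$ lies between $a$ and $\gamma(x_l,r_l)$. Choose $b\in\{\pm z\}$ in the same way for $x_{l+1}$. Consider a walk in $X_q$ of the form
$$x_l,\ a,\ z,\ \dots,\ z,\ b,\ x_{l+1},$$
whose middle part consists of loops $z,-q^kz,z$ with $0\le k\le k_0$. Such a loop has length $2(q^k+1)z$, and the other four steps have total length at most $8z$. By (∗), we can choose the loops so that the total length $\Lambda$ lies in $[T-\eta z,T]$.

Give the last vertex the radius $r_{l+1}$. Give every other vertex the radius $r_l$ plus the length walked so far. This is a decreasing chain of balls whose intermediate members are not moved. By the choice of $a$ and $b$, its image under $\gamma$ has length at least $\Lambda+\kappa\sigma_l+\kappa\sigma_{l+1}$. So (1) gives
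$$\operatorname{exc}(x_{l+1},r_{l+1})-\operatorname{exc}(x_l,r_l)\ge\kappa\sigma_{l+1}-\eta T/H .$$
Also $\operatorname{exc}(x_1,r_1)\ge\kappa\sigma_1$. Summing over $l$,
$$\varepsilon\ge\kappa\sum_l\sigma_l-\frac{3\eta}{H}\ge\frac{\kappa}{24qH}-\frac{\kappa}{48qH}=\frac{\kappa}{48qH}.$$
This contradicts the choice of $\varepsilon$. ∎

## 7. Proof of Theorem D

Besides Rademacher's theorem and McShane's extension theorem, we use two classical results.

- **Kirchheim** [Ki, Theorem 2 and Lemma 4]. Let $\phi:\mathbb R^2\to\ell^\infty$ be Lipschitz and let $\lambda>1$. Then $\phi$ has a metric differential almost everywhere. The set where this differential is a norm is a countable union of Borel sets, on each of which $\|x-y\|\le\|\phi(x)-\phi(y)\|_\infty\le\lambda\|x-y\|$ for some norm $\|\cdot\|$ on $\mathbb R^2$.
- **Kadec–Snobar** [KS]. Every two-dimensional subspace of a Banach space is the range of a projection of norm at most $\sqrt2$.

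Put $\lambda=1.01$. Embed the given bi-Lipschitz copy isometrically in $\ell^\infty$, and extend its parametrization to a Lipschitz function on $\mathbb R^2$. At density points of the planar set, the metric differential is a norm whenever it exists. So there are a compact $K\subset\mathbb R^2$ of positive measure, which we identify with its image in $Z$, and a norm such that
$$\|x-y\|\le d(x,y)\le\lambda\|x-y\|\qquad(x,y\in K).$$
We may assume that $K$ has $d$-diameter at most $1$.

Embed this normed plane linearly and isometrically in $\ell^\infty$. Extend the inclusion of $K$ coordinatewise to a $1$-Lipschitz function $Z\to\ell^\infty$, and compose with a Kadec–Snobar projection. This gives a $\sqrt2$-Lipschitz function $F:Z\to(\mathbb R^2,\|\cdot\|)$ that is the identity on $K$.

Suppose that $\mathbf B(Z)$ is RB. For $0<\varepsilon<1/100$, let $h=(\gamma,\rho)$ be a finite-valued $\varepsilon$-approximation of $K$ in $Z$. Define
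$$G_\varepsilon(x)=\int_0^1F(\gamma(x,r))\,dr\qquad(x\in K).$$
Then $\|G_\varepsilon(x)-x\|\le\sqrt2\,\varepsilon$.

**The average trace of $DG_\varepsilon$ tends to $2$.** Let $x,y\in K$ and $\tau=d(x,y)$. Each of $(x,r+\tau)$ and $(y,r+\tau)$ lies below both $(x,r)$ and $(y,r)$. Averaging the two bounds given by (1) and the triangle inequality, we get
$$d(\gamma(x,r),\gamma(y,r))\le[\rho(x,r+\tau)-\rho(x,r)]+[\rho(y,r+\tau)-\rho(y,r)].$$
The integral of the first bracket over $r\in[0,1]$ equals
$$\int_0^\tau[\rho(x,1+r)-\rho(x,r)]\,dr\le(1+\varepsilon)\tau,$$
and likewise for the second. So the functions $G_\varepsilon$ are uniformly Lipschitz.

Extend $G_\varepsilon-\mathrm{id}$ coordinatewise to $\mathbb R^2$ and truncate. The resulting functions $H_\varepsilon$ are uniformly Lipschitz and tend uniformly to $0$. Approximate $\mathbf 1_K$ in $L^1$ by smooth compactly supported functions and integrate by parts. This gives $\int_K\operatorname{div}H_\varepsilon\to0$. Hence
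$$\int_K\operatorname{tr}DG_\varepsilon\longrightarrow2|K|\qquad(\varepsilon\to0).\tag{11}$$
Here and below we use the fact that two Lipschitz functions have the same derivative almost everywhere on the set where they agree.

**The trace is at most $3/2$.** List the values of $h$ as $(c_1,\rho_1),\dots,(c_N,\rho_N)$ with $\rho_1\le\dots\le\rho_N$. Let $\nu(u)$ be the index of $h(u)$. Distinct comparable balls have distinct radii, so $v\le u$ implies $\nu(v)\ge\nu(u)$.

Let $g_i(x)$ be the length of the initial interval $\{r\in[0,1]:\nu(x,r)\le i\}$. Since $(x,r)\le(y,r-d(x,y))$ whenever $r\ge d(x,y)$, we have $g_i(y)\ge g_i(x)-d(x,y)$. So each $g_i$ extends to a $\lambda$-Lipschitz function on the normed plane. Moreover $g_0=0$, $g_N=1$, and on $K$
$$G_\varepsilon=\sum_{i=1}^N(g_i-g_{i-1})F(c_i).$$

At almost every $x\in K$ we may differentiate this identity, and $dg_i(x)=dg_j(x)$ whenever $g_i(x)=g_j(x)$. Fix such an $x$. Let $i_1<\dots<i_m$ be the indices with $g_i(x)>g_{i-1}(x)$. Summation by parts gives
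$$DG_\varepsilon(x)=\sum_{k<m}\bigl(F(c_{i_k})-F(c_{i_{k+1}})\bigr)\otimes dg_{i_k}(x).$$
The function $h(x,\cdot)$ takes the values with indices $i_1,\dots,i_m$ on $[0,1]$, in this order. By (1),
$$\sum_{k<m}d(c_{i_k},c_{i_{k+1}})\le\rho(x,1)-\rho(x,0)\le1+\varepsilon .$$
Therefore $\operatorname{tr}DG_\varepsilon(x)\le\sqrt2\,\lambda(1+\varepsilon)<3/2$ almost everywhere on $K$. This contradicts (11). ∎
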